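\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[A sum-of-squares counterexample to Escobar's conjecture]
{A sum-of-squares counterexample to Escobar's Steklov conjecture on the three-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Girouard and H\'eli\`ere disproved Escobar's conjecture on the three-ball by
perturbing the Euclidean metric with a polynomial tensor of degree six. We give
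a short proof of their theorem, using a diagonal perturbation whose linearized
Ricci tensor is a sum of squares.
\end{abstract}

\maketitle

\section{Introduction}

The Steklov eigenvalues of a compact connected Riemannian manifold $(M^n,g)$
with boundary are the numbers $\sigma$ for which some nonzero harmonic function
$f$ satisfies $\partial_\nu f=\sigma f$ on $\partial M$, with $\nu$ the outward
unit normal. All we need about them is the variational principle for the
smallest positive one (see \cite{CGGS}):
\begin{equation}\label{eq:minmax}
 \sigma_1(M,g)=\min\left\{
 \frac{\int_M|df|_g^2\,dV_g}{\int_{\partial M}f^2\,dA_g}\ :\
 f\in C^\infty(M),\ f|_{\partial M}\not\equiv0,\
 \int_{\partial M}f\,dA_g=0\right\}.
\end{equation}

Suppose that $n\ge3$, that $\Ric_g\ge0$, and that the principal curvatures of
$\partial M$ are at least $c>0$. Escobar showed that $\sigma_1>c/2$
\cite{Escobar1997} and conjectured that $\sigma_1\ge c$ \cite{Escobar1999}.
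By a theorem of Xia and Xiong \cite{XiaXiong}, this holds when the sectional
curvature is nonnegative. In general it fails, as was found independently by
Sun, Wang, and Wang \cite{SWW}, with conformal deformations of the Euclidean
ball, and by Girouard and H\'eli\`ere \cite{GH}, with an additive deformation
in dimension three. This note gives a simpler proof of the main theorem of
\cite{GH}.

\subsection{Main result}

Let $B^3$ be the closed unit ball of $(\RR^3,g_E)$. For a metric $g$ on $B^3$,
the shape operator of the boundary $S^2$ is $S_gX=\nabla_X\nu$, and
$\II(X,Y)=g(S_gX,Y)$. Thus $S_{g_E}=I$.

\begin{theorem}[{\cite[Theorem~1.1]{GH}}]\label{thm:main}
There is an explicit symmetric $2$-tensor $\widehat k$ on $\RR^3$, polynomial
of degree six in Cartesian coordinates, with the following property. Put
$\widehat g_\eps=g_E+\eps\widehat k$ and
$c(\eps)=\min_{S^2}\lambda_{\min}(S_{\widehat g_\eps})$. Then, for all small
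enough $\eps>0$,
\[
 \Ric_{\widehat g_\eps}>0\ \text{ on }B^3,\qquad
 S_{\widehat g_\eps}\ge c(\eps)I>0,\qquad
 \sigma_1(B^3,\widehat g_\eps)<1<c(\eps).
\]
Hence Escobar's conjecture fails for $n=3$.
\end{theorem}

Our tensor is defined by \eqref{eq:k} and \eqref{eq:khat}. The proof occupies
Sections~\ref{sec:var}--\ref{sec:rayleigh}.

\begin{remark}\label{rem:compare}
We keep the outline of \cite{GH} and \cite{SWW}: perturb the ball with
rotational symmetry about an axis, work to first order, and use the axial
coordinate as trial function. The simplification comes from the structure of
the perturbation. The tensor of \cite{GH} has four component functions and
twenty-four rational coefficients, chosen to meet all the constraints at once.
Its Ricci curvature is handled by rewriting a quartic determinant in
barycentric variables, and each principal curvature needs a further positivity
certificate.

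Here the interior and the boundary are treated one after the other. Three terms
produce a linearized Ricci tensor which is visibly a sum of squares. A cubic in
one variable, which does not affect the curvature, then adjusts the boundary.
The only sign that cannot be read off directly is that of one quartic on
$[0,1]$, and it comes down to $45^2<24\cdot86$. The cubic amounts to an
infinitesimal diffeomorphism which moves the boundary. This way of correcting
boundary curvature has been used on the hemisphere by Brendle, Marques, and
Neves \cite{BMN} and by Li and Zhao \cite{LiZhao}.
\end{remark}

\subsection{A variant of unrestricted degree}

What little arithmetic remains is due to the bound on the degree. If that bound
is dropped, the same two steps require no numerical verification and work in
every dimension.

\begin{proposition}\label{prop:alldim}
For each $n\ge3$ there is a polynomial symmetric $2$-tensor $h$ on $\RR^n$ such
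that, for all small enough $\eps>0$, the ball $(B^n,g_E+\eps h)$ has positive
Ricci curvature, principal curvatures greater than $1$, and $\sigma_1<1$.
\end{proposition}

We prove this in Section~\ref{sec:alldim} because it explains why the
construction succeeds. It is not used for Theorem~\ref{thm:main}. The current
arXiv version of \cite{SWW} treats $n\ge100$, but that work is cited in
\cite{GH} for all $n\ge3$, so we claim no priority for the range of dimensions.

\section{Variation formulas for diagonal perturbations}\label{sec:var}

As in \cite{GH}, write $x=(s,y)\in\RR\times\RR^2$, $u=s^2$ and $t=|y|^2$. Let
$r=|x|$. Given a smooth symmetric $2$-tensor $h$, let $g_\eps=g_E+\eps h$, and
define $R_h$, $\dot\kappa_h$ and $\dot\cR_h$ by
\begin{gather*}
 \Ric_{g_\eps}=\eps R_h+O(\eps^2),\qquad
 \frac{\II_{g_\eps}(X,X)}{g_\eps(X,X)}=1+\eps\dot\kappa_h(X)+O(\eps^2),\\
 \frac{\int_{B^3}|ds|^2_{g_\eps}\,dV_{g_\eps}}{\int_{S^2}s^2\,dA_{g_\eps}}
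 =1+\eps\dot\cR_h+O(\eps^2).
\end{gather*}
Here and below $X$ is a Euclidean unit vector tangent to the sphere. At
$\eps=0$ both integrals equal the volume of the ball. The three variations are
linear in $h$, and the remainders are uniform by compactness. The following
criterion underlies both \cite{GH} and \cite{SWW}.

\begin{lemma}\label{lem:criterion}
Suppose that $h$ is invariant under $(s,y)\mapsto(-s,y)$, that $R_h>0$ on the
closed ball, that $\dot\kappa_h(X)>0$ for all $X$, and that $\dot\cR_h<0$.
Then, for small $\eps>0$, $g_\eps$ is a metric with positive Ricci curvature,
principal curvatures greater than $1$, and $\sigma_1<1$.
\end{lemma}

\begin{proof}
For small $\eps$ the tensor $g_\eps$ is positive definite, and the first two
expansions give the curvature statements. By symmetry $s$ has mean zero on the
boundary, so \eqref{eq:minmax} and the third expansion give $\sigma_1<1$.
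\end{proof}

In the next lemma all derivatives are Euclidean. Subscripts $s,i,j$ on a
function denote derivatives in $s,y_i,y_j$. For a polynomial $p(u,t)$ we write
$p_t=\partial_tp$ and $p'=(\partial_u-\partial_t)p$. On the sphere, $p'$ is
obtained by substituting $t=1-u$ and then differentiating in $u$.

\begin{lemma}\label{lem:var}
Let $h=2a\,ds^2+2b\,|dy|^2$, where $a,b$ are polynomials in $u,t$, and put
$p=a-b$. Then $R=R_h$, $\dot\kappa_h$ and $\dot\cR_h$ are given by
\begin{gather}
 R_{ss}=-\Delta_ya-2b_{ss},\qquad R_{si}=-b_{si},\qquad
 R_{ij}=-a_{ij}-(b_{ss}+\Delta_yb)\delta_{ij},\label{eq:ric}\\
 \dot\kappa_h(X)=\partial_rb-b+up+2\,ds(X)^2\bigl(p_t-(up)'\bigr),
 \label{eq:kappa}\\
 \dot\cR_h=\frac3{4\pi}\left(\int_{B^3}(2b-a)\,dV
 -\int_{S^2}u\,(2b+tp)\,dA\right).\label{eq:ray}
\end{gather}
\end{lemma}

\begin{proof}
Note that $h=2b\,g_E+2p\,ds^2$. In Cartesian coordinates on $\RR^n$, the
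linearized Ricci tensor is \cite[Theorem~1.174]{Besse}
\[
 R_{\alpha\beta}=\frac12\sum_\gamma\bigl(
 \partial_\gamma\partial_\alpha h_{\gamma\beta}
 +\partial_\gamma\partial_\beta h_{\gamma\alpha}
 -\partial_\gamma^2h_{\alpha\beta}
 -\partial_\alpha\partial_\beta h_{\gamma\gamma}\bigr).
\]
For our $h$ this reads
\begin{equation}\label{eq:ricn}
 R=-(n-2)\nabla^2b-(\Delta b)\,g_E-\nabla_y^2p-(\Delta_yp)\,ds^2,
\end{equation}
which is \eqref{eq:ric} when $n=3$.

With $F=r^2/2$ we have $\II_{g_\eps}=\nabla^2_{g_\eps}F/|dF|_{g_\eps}$. On the
sphere, up to $O(\eps^2)$,
\[
 \nabla^2_{g_\eps}F(X,X)
 =1+\eps\bigl(\tfrac12(\partial_rh)(X,X)-(\partial_Xh)(X,x)\bigr),
 \qquad |dF|_{g_\eps}=1-\tfrac\eps2h(x,x).
\]
Writing $\xi=ds(X)$, we obtain
\begin{align*}
 \dot\kappa_h(X)
 &=\tfrac12(\partial_rh)(X,X)-(\partial_Xh)(X,x)+\tfrac12h(x,x)-h(X,X)\\
 &=\partial_rb-b+up+\xi^2(\partial_rp-2p)-2s\xi\,\partial_Xp.
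\end{align*}
On the sphere $\partial_Xp=2s\xi p'$ and $\partial_rp=2p_t+2up'$, and
\eqref{eq:kappa} follows.

Finally, the first variation of $|ds|^2dV$ is $(2b-a)\,dV$, and that of $dA$ is
$\frac12(\tr_{TS^2}h)\,dA=(2b+tp)\,dA$. This gives \eqref{eq:ray}.
\end{proof}

\section{The perturbation and its Ricci curvature}\label{sec:explicit}

Put $v=2+u$ and $q=5+15u+u^2+36u^3$, and define
\begin{equation}\label{eq:k}
 k=2a\,ds^2+2b\,|dy|^2,\qquad a=2vt^2+q,\qquad b=-4v^2t-t^2.
\end{equation}
The tensor of Theorem~\ref{thm:main} is
\begin{equation}\label{eq:khat}
 \widehat k=k+2\varphi\,g_E,\qquad
 \varphi=-\frac{96}5-\delta(2+r^2),\qquad \delta=\frac1{1000}.
\end{equation}
It has degree six in $(s,y)$. The term $2\varphi g_E$ only fixes the scale and
makes the inequalities strict, so we work with $k$ until the last step.

From \eqref{eq:k},
\begin{gather*}
 a_{ij}=8vt\,\delta_{ij}+16v\,y_iy_j,\qquad \Delta_ya=32vt,\\
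 b_{ss}=-16(2+3u)t,\qquad b_{si}=-32vs\,y_i,\qquad \Delta_yb=-16v^2-16t.
\end{gather*}
The cubic $q$ does not appear. By \eqref{eq:ric}, the components of $R_k$ are
\[
 R_{ss}=64ut,\qquad R_{si}=32vs\,y_i,\qquad
 R_{ij}=(16v^2+24ut)\delta_{ij}+16v(t\delta_{ij}-y_iy_j).
\]
Since $d(vy_i)=2sy_i\,ds+v\,dy_i$, this says that
\begin{equation}\label{eq:A}
 R_k=16\,|d(vy)|^2+24ut\,|dy|^2+16v\,(y_1\,dy_2-y_2\,dy_1)^2\ \ge\ 0.
\end{equation}

\section{A first-order bound for the boundary curvature}\label{sec:boundary}

For $k$ we have $p=(5+2u)t^2+4v^2t+q$. On the sphere, where $t=1-u$,
\[
 p=26+7u-10u^2+34u^3,\qquad p_t=26+10u,\qquad
 \partial_rb-b=-19-26u+25u^2+20u^3.
\]
Therefore \eqref{eq:kappa} becomes
\[
 \dot\kappa_k(X)=-19+32u^2+10u^3+34u^4-ds(X)^2\,(8u-60u^2+272u^3).
\]
This is an affine function of $ds(X)^2$, which lies in $[0,1-u]$, so it is
enough to bound it at the two endpoints. At $ds(X)^2=0$ it is at least $-19$.
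At $ds(X)^2=1-u$ it equals
\begin{equation}\label{eq:meridian}
 m(u)=-19-8u+100u^2-322u^3+306u^4,
\end{equation}
and
\[
 5m(u)+96=(1-20u+38u^2)^2+u^2(24-90u+86u^2).
\]
The last quadratic is positive because $45^2<24\cdot86$. Hence
\begin{equation}\label{eq:B}
 \dot\kappa_k(X)\ge-\frac{96}5\qquad\text{for all }X.
\end{equation}

\section{The Rayleigh quotient of the axial coordinate}\label{sec:rayleigh}

After integrating out the angle about the axis, $dV=\pi\,dt\,ds$ and
$dA=2\pi\,ds$. For $k$ we have $2b-a=-8v^2t-2(3+u)t^2-q$, and the two terms of
\eqref{eq:ray} are computed from
\begin{align*}
 3\int_0^{1-u}(2b-a)\,dt&=-(1-u)(69+35u-31u^2+98u^3),\\
 (2b+tp)\big|_{t=1-u}&=-(1-u)(8+23u+18u^2-34u^3).
\end{align*}
Subtracting $6u$ times the second line from the first, we get
\[
 \dot\cR_k=\frac12\int_0^1(1-u)\bigl(-69+13u+169u^2+10u^3-204u^4\bigr)\,ds.
\]
As $\frac12\int_0^1(1-u)u^j\,ds=\frac1{(2j+1)(2j+3)}$,
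\begin{equation}\label{eq:C}
 \dot\cR_k=-\frac{69}3+\frac{13}{15}+\frac{169}{35}+\frac{10}{63}
 -\frac{204}{99}=-\frac{96}5-\frac{23}{3465}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:var} with $a=b=\varphi$ and $p=0$. The mean of $r^2$ over
$B^3$ is $3/5$, so the three variations in the direction $2\varphi g_E$ are
\[
 R=8\delta\,g_E,\qquad \dot\kappa=\frac{96}5+\delta,\qquad
 \dot\cR=\frac{96}5+\frac{17}5\delta.
\]
Adding these to \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} gives
\[
 R_{\widehat k}\ge8\delta\,g_E,\qquad
 \dot\kappa_{\widehat k}\ge\delta,\qquad
 \dot\cR_{\widehat k}=\frac{17}{5000}-\frac{23}{3465}<0.
\]
The tensor $\widehat k$ is invariant under $s\mapsto-s$, so
Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{remark}
At $(s,y_1,y_2)=(0,1,0)$, the sectional curvature of the $(s,y_1)$-plane has
first variation $\frac12(R_{ss}+R_{11}-R_{22})=-16+4\delta$ in the direction
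$\widehat k$. So there is no conflict with \cite{XiaXiong}.
\end{remark}

\section{An integral identity and the variant of unrestricted degree}
\label{sec:alldim}

Now let $n\ge3$ and $y\in\RR^{n-1}$. The definitions of Section~\ref{sec:var},
Lemma~\ref{lem:criterion}, and formulas \eqref{eq:kappa} and \eqref{eq:ricn}
carry over to $B^n$ with the same proofs. Let $T=\partial_s-sx$ be the gradient
of $s$ on the round sphere, so that $|T|^2=t$, and let
\[
 Z=(1+r^2)\partial_s-2sx.
\]
Then $Z=2T$ on the sphere, and the symmetric part of the Euclidean derivative
of $Z$ is $-2s\,g_E$. This conformal Killing field is familiar from capillary
problems in the ball \cite{WangXia}. We use it in an integration by parts of
Reilly's type \cite{Reilly}.

\begin{lemma}\label{lem:identity}
For every smooth symmetric $2$-tensor $h$ on $B^n$,
\[
 (n-1)|B^n|\,\dot\cR_h=\frac12\int_{B^n}R_h(\partial_s,Z)\,dV
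 +\int_{S^{n-1}}t\,\dot\kappa_h(T/|T|)\,dA.
\]
\end{lemma}

\begin{proof}
We compute in the metric $g_\eps$ and write $\equiv$ for equality up to
$O(\eps^2)$. The tensor $H=\nabla^2s-(\Delta s)g_\eps$ is $O(\eps)$. It has
trace $-(n-1)\Delta s$ and, by the Ricci identity, divergence
$\Ric(\nabla s,\cdot)$. The divergence theorem for $H(Z,\cdot)$ gives
\[
 \frac\eps2\int_{B^n}R_h(\partial_s,Z)
 \equiv\int_{S^{n-1}}\nabla^2s(T,\nu)-(n-1)\int_{B^n}s\,\Delta s.
\]
On the boundary,
\[
 \nabla^2s(T,\nu)=T(\partial_\nu s)-ds(S_{g_\eps}T)
 \equiv T(\partial_\nu s-s)-\eps\,t\,\dot\kappa_h(T/|T|).
\]
Since $\partial_\nu s-s=O(\eps)$ and $T$ has divergence $-(n-1)s$ on the round
sphere, $\int T(\partial_\nu s-s)\equiv(n-1)\int s(\partial_\nu s-s)$. It
remains to note that, by Green's formula,
\[
 \int_{S^{n-1}}s(\partial_\nu s-s)-\int_{B^n}s\,\Delta s
 =\int_{B^n}|ds|^2-\int_{S^{n-1}}s^2\equiv\eps|B^n|\,\dot\cR_h.\qedhere
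\]
\end{proof}

The identity has two useful features. The Ricci tensor is evaluated on two
different vectors, so the first integral can be negative although $R_h>0$. And
the weight $t$ vanishes at the poles, so convexity added there costs little.

\begin{proof}[Proof of Proposition~\ref{prop:alldim}]
\emph{The interior.} Start from $h=2a\,ds^2+2b\,|dy|^2$ with
\[
 a=\frac{n-1}{2(n+1)}t^2-\eta t,\qquad b=-(C+u)t.
\]
By \eqref{eq:ricn}, $R_{ss}=2(n-1)\eta$ and $R_{si}=4(n-2)sy_i$, while
$R_{ij}-4(n-2)C\delta_{ij}$ does not depend on $C$. In particular
\[
 R_h(\partial_s,Z)=2(n-1)\eta\,(1-u+t)-8(n-2)ut.
\]
Fix $\eta>0$ so small that this has negative integral over $B^n$. Then fix $C$
so large that $R_h>0$ on $B^n$.

\emph{The boundary.} Let $\kappa_0$ and $\kappa_1$ be the values of
\eqref{eq:kappa} at $ds(X)^2=0$ and $ds(X)^2=t$. They are even polynomials in
$\rho=|y|$, every $\dot\kappa_h(X)$ lies between them, and
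$\kappa_1=\dot\kappa_h(T/|T|)$. On the sphere, any even polynomial $f(\rho)$
can be written as $uQ(u)-\beta$, with $Q$ a polynomial and $\beta$ a constant.
By \eqref{eq:ricn} and \eqref{eq:kappa}, adding $2\beta g_E+2Q(u)\,ds^2$ to $h$
leaves $R_h$ unchanged, adds $f$ to $\kappa_0$, and adds
$\frac d{d\rho}(\rho f)$ to $\kappa_1$.

Every even polynomial has the form $\frac d{d\rho}(\rho f)$, so we may first
arrange that $\kappa_1=0$. Choose $K>0$ with $\kappa_0\ge-K$ on the sphere, and
make a second modification with
\[
 f(\rho)=\frac{K(N+1)}\rho\int_0^\rho(1-z^2)^N\,dz
 \ \ge\ K(N+1)\int_0^1(1-z)^N\,dz=K\qquad(0<\rho\le1),
\]
where $N$ is a positive integer. Now $\kappa_0\ge0$ and
$\kappa_1=K(N+1)u^N\ge0$. The function $t\kappa_1=K(N+1)(1-u)u^N$ is at most
$K$ and tends to zero pointwise as $N\to\infty$. By Lemma~\ref{lem:identity}
and dominated convergence, $\dot\cR_h<0$ for large $N$. A last modification,
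with $f$ a small positive constant, makes $\dot\kappa_h>0$ and keeps
$\dot\cR_h<0$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{remark}
Lemma~\ref{lem:identity} also gives an independent check of \eqref{eq:C}. By
\eqref{eq:A}, $R_k(\partial_s,Z)=64ut(t-2u-1)$, whose mean over $B^3$ is
$-1408/315$. With $m$ as in \eqref{eq:meridian}, the lemma yields
\[
 \dot\cR_k=-\frac{352}{315}+\frac32\int_0^1(1-u)\,m(u)\,ds
 =-\frac{96}5-\frac{23}{3465}.
\]
\end{remark}

\section*{AI usage disclosure}

This note was written by an AI system. No computer algebra or numerical
software was used.

\end{document}
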